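\documentclass[11pt,fleqn]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\veps}{\varepsilon}
\newcommand{\etal}{{\it et al.\ }}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\val}{val}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Steiner forest in low-dimensional spaces:\\
an approximation scheme with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $(1+\veps)$-approximate Steiner forest in a metric of doubling dimension $d$ can be computed deterministically in time $2^{O_d(\veps^{-d})}n+O_d(n\log n)$. The previous bound, due to Bartal and Gottlieb \cite{BG}, was $n\cdot 2^{(1/\veps)^{O(d^2)}(\log\log n)^2}$.

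The algorithm needs only that packing numbers grow with exponent $d$. For such spaces, and for every real $d\ge1$, we prove that the power of $1/\veps$ cannot be lowered unless 3-SAT on $N$ clauses can be decided in time $2^{N^{1-\Omega(1)}}$.
\end{abstract}

\section{Introduction}
An instance of the Steiner forest problem consists of a finite metric space $S$ and a list $L$ of pairs of its points. A solution is a set of edges on $S$ that connects the two points of each pair, and we seek a solution of least total length. Points that appear in no pair may be used as Steiner points. We write $n=|S|+|L|$. Steiner tree is the special case in which the pairs force a single component.

In general metrics the problem is APX-hard \cite{CC}, and the classical primal-dual algorithm gives a 2-approximation \cite{AKR}. Approximation schemes exist in more structured settings. Borradaile \etal \cite{BKM} extended the method of Arora \cite{A} to Steiner forest in the Euclidean plane. Bateni \etal \cite{BHM} treated planar graphs and graphs of bounded treewidth, and faster schemes for these classes were found by Eisenstat \etal \cite{EKM} and by Feldmann and Lampis \cite{FL}, respectively. The first scheme for metrics of bounded doubling dimension $\ddim$ is due to Chan \etal \cite{CHJ}. The fastest published one that we know of is that of Bartal and Gottlieb \cite{BG}, which runs in time $n\cdot2^{(1/\veps)^{O(\ddim^2)}(\log\log n)^2}$.

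This leaves two questions. One is whether time $O(n\log n)$ is attainable for fixed accuracy and dimension. The other concerns the true dependence on $\veps$. For TSP and Steiner tree in $\mathbb R^d$, Kisfaludi-Bak \etal \cite{KNW} achieved $2^{O(\veps^{-(d-1)})}$, and one might expect the same exponent for Steiner forest.

\paragraph{Our contribution.}
We attain time $O(n\log n)$, and show that the right exponent for Steiner forest is $d$. For reals $d,\kappa\ge1$, call $S$ a {\em $(d,\kappa)$-space} if for all $0<s\le s'$, a ball of radius $s'$ contains at most $\kappa(s'/s)^d$ points at mutual distance at least $s$. A metric of doubling dimension at most $d$ is a $(d,4^d)$-space, and a subset of a $d$-dimensional normed space is a $(d,3^d)$-space. Set $\Gamma=2^d\kappa$.

\begin{theorem}\label{thm:main}
Given $d$, $\kappa$ and $0<\veps<1$, a $(1+\veps)$-approximate Steiner forest in a $(d,\kappa)$-space can be computed deterministically in time
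\[
2^{\Gamma^{O(d)}\veps^{-d}}\,n+\Gamma^{O(1)}n\log n .
\]
For doubling dimension $\ddim\ge1$, this is $2^{2^{O(\ddim^2)}\veps^{-\ddim}}n+2^{O(\ddim)}n\log n$.
\end{theorem}

In comparison with \cite{BG}, the factor $(\log\log n)^2$ is gone from the exponent, and the power of $1/\veps$ drops from $O(\ddim^2)$ to exactly $\ddim$. The term $n\log n$ is needed in general: in our model of computation, even an approximate minimum spanning tree requires $\Omega(n\log n)$ time in doubling dimension 7 \cite{HHSY}.

The algorithm does not use a banyan. It has three ingredients.
\begin{itemize}
\item
We split the instance so that the number of occupied cells at scale $2^j$ decays geometrically in $j$ (Section \ref{sec:decay}). Each such cell can then be given time $2^{j/2}$, which pays for a precision that improves with $j$, so that the errors are summable over all scales. The split is an elementary substitute for the prize-collecting clustering of \cite{BHM,EKM}. A scale-dependent precision of this kind was used by H\"ockendorff \etal \cite{HHSY} for spanning trees.
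\item
We construct a clustering and a near-optimal solution that leaves each cluster through few portals (Sections \ref{sec:clustering}--\ref{sec:weight}). Portals and patching come from \cite{A}, their use in doubling spaces from Talwar \cite{T}, and letting the dynamic program choose the radii from Bartal \etal \cite{BGK}. As in \cite{KNW}, the portal spacing depends on the number of crossings. Our charging of dense clusters is related to the potential argument in the banyan construction of \cite{BG}.
\item
A dynamic program for Steiner forest must record which terminals of a cluster are connected to which portal. Following \cite{BKM,BHM,FL}, we shorten this record by joining trees that pass near one another. We let the joining distance of a tree depend both on its diameter and on the scale at which it is first cut. The record then compresses to about $\veps^{-d}$ bits, with no logarithmic loss (Section \ref{sec:labels}).
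\end{itemize}

The last ingredient dominates the runtime, and its cost is inherent (Section \ref{sec:lower}):

\begin{theorem}\label{thm:lower}
For every real $d\ge1$ there is a $\kappa$ with the following property. If for some $0<\delta<d$ Steiner forest in $(d,\kappa)$-spaces has an approximation scheme of runtime $2^{O(\veps^{-(d-\delta)})}n^{O(1)}$, then 3-SAT on $N$ clauses can be decided in time $2^{N^{1-\delta/d}\polylog N}$.
\end{theorem}

So the exponent $d$ is optimal provided that 3-SAT needs time $2^{N^{1-o(1)}}$. Under this hypothesis Steiner forest is strictly harder than Steiner tree in the same spaces (see the end of Section \ref{sec:dynamic}). We do not assume the Exponential Time Hypothesis, in view of recent subexponential algorithms such as \cite{HM}; compare the lower bounds for Euclidean Steiner tree in \cite{Ba}. Theorem \ref{thm:lower} does not exclude saving logarithmic factors in the exponent. Also, it concerns the packing exponent: the doubling dimension of the hard instances is a constant that may exceed $d$.

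\section{Preliminaries and notation}

\paragraph{Instances.}
We work in the real RAM with a unit-cost distance oracle. The distance between $u$ and $v$ is $|uv|$, the closed ball is $B(u,s)$, and $w(G)$ is the total length of the edges of $G$. A {\em terminal} is an occurrence of a point in a pair, so several terminals may share a location. The {\em mate} $\bar x$ of terminal $x$ is the other member of its pair, and $\lambda(x)=|x\bar x|$. Solutions may contain cycles, since these can be removed at the end.

\paragraph{Constants.}
We write $x\lesssim y$ for $x\le\Gamma^{O(1)}y$. Until Section \ref{sec:lower} we assume that $\veps\le\Gamma^{-c_0}$, where the absolute constant $c_0$ is chosen after all the others, and we aim for an additive error $\lesssim\veps\OPT$. Replacing $\veps$ by $\veps/\Gamma^{O(1)}$ then gives Theorem \ref{thm:main}.

\paragraph{Hierarchies and cells.}
Suppose that the minimum distance in $S$ is at least 1. A {\em hierarchy} is a sequence of sets $H_i\supseteq H_{i+1}$, with $H_i=S$ for $i\le0$, in which the points of $H_i$ are at mutual distance at least $2^i$ and each has a parent in $H_{i+1}$ within distance $2^{i+1}$. A point of $H_{i+1}$ is its own parent. Let $c_i(v)$ be the ancestor of $v$ in $H_i$, so that $|v\,c_i(v)|\le2^{i+1}$.

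The points with a common ancestor in $H_i$ form an {\em $i$-cell}, and this ancestor is its center. Cells are nested and contain their centers, and an $i$-cell has diameter at most $2^{i+2}$. Let $N_i(Y)$ be the number of $i$-cells that meet $Y$. By packing, $N_i(B(v,s))\lesssim(1+s/2^i)^d$.

\paragraph{Exchanges.}
Let $uv$ and $u'v'$ be distinct edges with $|uu'|+|vv'|\le|uv|/2$. An {\em exchange} replaces $uv$ by $uu'$ and $vv'$, dropping loops. It preserves all connections, and it lowers the total weight by at least the weight that it inserts. An edge set is {\em reduced} if it admits no exchange. Optimal solutions are reduced.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item Spanning: A subset $Y$ of a $k$-cell has a spanning tree of weight $\lesssim\sum_{i<k}2^iN_i(Y)$.
\item Counting: A connected graph $T$ has $N_i(V(T))\lesssim1+w(T)/2^i$. If every component of a graph $G$ meets $Y$, then $N_i(V(G))\lesssim N_i(Y)+w(G)/2^i$.
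\item Long edges: A reduced set has $\lesssim N_i(Y)$ edges of length in $[2^i,2^{i+1})$ with an end in $Y$.
\item Paths: If a path joins two points at distance $s$, and each of its edges lies within one of the sets $Y_1,\dots,Y_k$, then $\sum_i\diam(Y_i)\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pick a point of $Y$ in every cell that meets $Y$, and join it to the point picked in the parent cell. For (ii), a tour of $T$ splits into at most $1+2w(T)/2^i$ sets of diameter at most $2^i$. In $G$, apply this to the components of weight at least $2^i$; the others lie within distance $2^i$ of $Y$. For (iii), two such edges cannot join the same two $(i-4)$-cells, and only $\lesssim1$ of these cells lie within distance $2^{i+1}$ of a given $i$-cell. For (iv), the distance from the start of the path maps $Y_i$ into an interval of length $\diam(Y_i)$, and these intervals cover $[0,s]$.
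\end{proof}

\section{Inducing decay}\label{sec:decay}

We first replace the input by independent instances, called {\em groups}, which together occupy few cells at the high levels. We identify a group with its set of terminals.

\begin{theorem}\label{thm:decay}
In time $\lesssim n\log(n/\veps)$ we can rescale the metric and compute a subspace with a hierarchy, a number $M\le2n/\veps$ with $M\lesssim\OPT$, and groups $K$ in the subspace with at most $2n$ terminals in all. Each group has a top level $1\le J_K=O(\log(n/\veps))$, and the following hold.
\begin{enumerate}
\item Cost: $\sum_K\OPT(K)-\OPT\lesssim\veps\OPT$. Solutions for the groups extend to a solution for the input at extra weight $\lesssim\veps\OPT$.
\item Extent: $K$ has a spanning tree of weight at most $2^{J_K}$.
\item Decay: For every $i\ge0$, $\sum_{K:J_K\ge i}2^iN_i(K)\lesssim(i+1)^4M/\veps$.
\end{enumerate}
\end{theorem}

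\begin{proof}
{\em Rounding.} Let $\lambda^*=\max_x\lambda(x)$, which we may assume is positive. Then $\lambda^*\le\OPT\le n\lambda^*$. The doubling constant of $S$ is at most $\Gamma$, so a 2-spanner with $\lesssim n$ edges can be built deterministically in time $\lesssim n\log n$ \cite{GR}. Delete its edges that are longer than $2n\lambda^*$. Points within distance $n\lambda^*$ remain connected, so we may regard different components as infinitely far apart. Each component has diameter at most $2n^2\lambda^*$.

Starting from one point per component, build nested nets greedily from the top down to a scale below $\veps\lambda^*/(4n)$. Each point keeps a pointer to a net point covering it, and each net point keeps a list of the nearby net points of its level. A level then takes time $\lesssim n$. Attaching each point to its lowest net point defines cells at all these levels.

Let $X_i$ be the set of terminals with $\lambda(x)\ge2^i$, and let $M=\max_i2^iN_i(X_i)$. Then $M\ge\lambda^*/2$. Also $M\lesssim\OPT$, by Lemma \ref{lem:basic}(ii) applied to the trees of weight at least $2^i$ in an optimal solution. Rescale by a power of two so that $n/\veps\le M<2n/\veps$; level 0 is among the levels that were built. Move each point $v$ to $c_0(v)$, and discard the pairs whose points now coincide. This raises the optimum by at most $4n\le4\veps M$, and it can be undone by adding edges of total weight at most $2n$. Each $\lambda(x)$ changes by at most 4, so the new instance still has $2^iN_i(X_i)\lesssim M$ for all $i\ge0$.

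{\em Grouping.} Initially all terminals are live. For $j=0,1,\dots$, call two live terminals close if $|c_j(x)c_j(y)|\le8\cdot2^j$, and call the connected components of this relation {\em $j$-bunches}. Terminals within distance $4\cdot2^j$ are close. Close terminals are within distance $12\cdot2^j$, and remain close at the next level if they stay live. The mass of a $j$-bunch $K$ is
\[
\mu_j(K)=\sum_{i=0}^j2^iN_i(K\cap X_i).
\]
If $\mu_j(K)\le\veps2^j/(j+1)^2$, then $K$ {\em retires}: it becomes a group and its terminals cease to be live. Such a bunch misses $X_j$, and so it contains the mates of all its terminals. Each level takes time $\lesssim n$.

A cell of level at most $j$ meets at most one $j$-bunch, so the masses sum to $\lesssim(j+1)M$. Hence the number of $j$-bunches that do not retire is
\begin{equation}\label{eq:bunches}
k_j\lesssim(j+1)^3M/(\veps2^j),
\end{equation}
and the process ends after $O(\log(n/\veps))$ levels.

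{\em Cost.} A group that retires at level $j$ has $\OPT(K)\lesssim\mu_j(K)$. Indeed, connect a pair with $2^i\le\lambda(x)<2^{i+1}$ by the path $c_0(x),\dots,c_i(x),c_i(\bar x),\dots,c_0(\bar x)$. In the union of these paths, each $i$-cell meeting $K\cap X_i$ accounts for weight $\lesssim2^i$.

Fix an optimal solution of the rounded instance. Call a group that retires at level $j$ {\em exposed} if some tree of the solution joins it to another $j$-bunch. That tree weighs more than $2^j$, so by Lemma \ref{lem:basic}(ii) there are $\lesssim\OPT/2^j$ exposed groups at level $j$. The optima of all exposed groups therefore sum to $\lesssim\sum_j\veps\OPT/(j+1)^2\lesssim\veps\OPT$. If a tree meets two groups, then one that retired no later than the other is exposed. So the unexposed groups are served by disjoint sets of trees, and (i) follows.

{\em Extent and decay.} For $h\ge0$ let $k_h(K)$ count the non-retiring $h$-bunches inside $K$, and let $k_{-1}(K)=|K|$. Joining bunches level by level gives a spanning tree of $K$ of weight at most $W_K=24\sum_{h\ge-1}2^hk_h(K)$. Set $J_K=\lceil\log W_K\rceil$. For $0\le i\le J_K$, Lemma \ref{lem:basic}(ii) gives
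\[
2^iN_i(K)\lesssim\sum_{h=-1}^i2^hk_h(K).
\]
If $K$ retires after level $i$, we apply the lemma to the $k_i(K)$ trees built up to that level. Otherwise we apply it to the whole tree and use $2^i\le2W_K$. Summing over $K$ and using (\ref{eq:bunches}) proves (iii). The bound on $J_K$ follows from (iii) with $i=J_K$.
\end{proof}

\section{A structured forest}\label{sec:structure}

Fix one group. Denote its terminals by $X$ and its top level by $J$, and let $F$ be an optimal solution for it. We define a family of clusterings, and show that one of them supports a near-optimal solution whose behavior at the boundary of each cluster has a short description. The algorithm will search the whole family, so the clustering may depend on $F$.

\subsection{Clustering}\label{sec:clustering}

\paragraph{Parameters.}
Logarithms are to base 2. For $j\ge0$ let
\[
\omega_j=\Big\lceil20d\log\frac{j+40d}{\veps}\Big\rceil,\qquad a_j=j-\omega_j,\qquad\rho_j=2^{a_j},
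\]
and let $\theta_j$ be the largest power of two that is at most $\veps/\omega_j^3$. For sufficiently large absolute constants $c_1,c_2,c_3$, chosen in this order, let
\[
q_j=\Gamma^{c_1}\theta_j^{-(d-1/2)},\qquad p_j=\Gamma^{c_2}q_j\omega_j,\qquad b_j=\Gamma^{c_3}(\veps^{-d}+q_j\omega_j^4).
\]
The expression inside the ceiling has slope less than $0.73$ in $j$. Hence $a_j$ is nondecreasing. Call a level $t>j$ {\em near} $j$ if $a_t<j$. The slope bound shows that a near level has $t-j<\omega_t\le4\omega_j$, and so $q_t\lesssim q_j$. Finally, $2^{\omega_j/2}$ exceeds both $(2/\veps)^d$ and $\omega_j^{3d}$, so $2^{\omega_j}\ge\theta_j^{-d}$. This gives $\theta_j2^j\ge\rho_j$ and $p_j\lesssim2^{\omega_j}$.

\paragraph{Clusters.}
A cluster of level $j$ is a nonempty set $U\subseteq B(z,16\cdot2^j)$ with a center $z\in H_j$ and a subset $R\subseteq U$ of {\em settled} points. Both $U$ and $R$ are unions of $a_j$-cells, and the $a_j$-cells in $U$ are its {\em atoms}. A pair with a settled end will have been paid for higher in the clustering.

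To define the root, fix a terminal $x_0$. The root has level $J$ and center $c_J(x_0)$, has no settled points, and is the union of the $J$-cells meeting $B(x_0,2^{J+1})$. It contains $F$ by Theorem \ref{thm:decay}(ii).

A cluster is a leaf if it has level 0 or contains no terminal. Any other cluster is split using a {\em radius} $r$, which may be any multiple of $\rho_j$ in $[2^{j+1},2^{j+2})$. Let $Z=H_{j-1}\cap B(z,20\cdot2^j)$, so that $|Z|\lesssim1$. Assign each atom to the first point of $Z$, in a fixed order of $S$, that lies within distance $r$ of the atom's center. Such a point exists, since the ancestor of that center in $H_{j-1}$ qualifies. The atoms assigned to $z'$ form a child of level $j-1$ with center $z'$. A {\em clustering} is obtained by choosing radii recursively.

The {\em depth} of a point $v$ is $\min_{z'\in Z}\big||vz'|-r\big|$. If $u$ and $v$ lie in different children, then some ball $B(z',r)$ contains the center of exactly one of their atoms, and so
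\begin{equation}\label{eq:depth}
\mathrm{depth}(u)\le|uv|+2\rho_j .
\end{equation}
For a uniformly random radius and any point $v$,
\begin{equation}\label{eq:prob}
\Pr[\mathrm{depth}(v)\le s]\lesssim(s+\rho_j)/2^j .
\end{equation}

\paragraph{Settling.}
An atom is a {\em seam atom} if its center has depth at most $5\rho_j$. For a random radius this happens with probability $\lesssim2^{-\omega_j}$. By (\ref{eq:depth}), a subset of $U$ of diameter at most $\rho_j$ that meets two children lies entirely in seam atoms. An $a_j$-cell is {\em quiet} if all its terminals have $\lambda(x)\le\rho_j$. Let $R^+$ be the union of the quiet seam atoms outside $R$. The settled set of a child $U'$ is $(R\cup R^+)\cap U'$.

For each atom $A\subseteq R^+$ that contains a terminal, we {\em buy} edges that connect all pairs with an end in $A$. Let $A'$ range over $A$ and the $a_j$-cells containing mates of terminals of $A$. We buy the paths $c_0(x),\dots,c_{a_j}(x)$ for all terminals $x\in A'$, and the edge between the centers of $A$ and $A'$. Let $\pi(A)$ be the weight of this edge set, with $\pi(A)=0$ if $A$ has no terminal. Write
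\[
\Psi_j(Y)=\sum_{i\le a_j}2^iN_i(Y),
\]
where the sum includes negative $i$. Each $A'$ serves $\lesssim1$ cells $A$, so the sum of $\pi(A)$ over all quiet $a_j$-cells is $\lesssim\Psi_j(X)$.

\paragraph{Labellings.}
A terminal $x\in U\setminus R$ is {\em active} for the cluster if $\bar x\notin U$. We will label the active terminals by members of a set $P\subseteq U$, using the following code. For each $j$-cell meeting $U$, write a subset of $P$, called its list, in $|P|$ bits. Whenever the list of a cell has $k\ge2$ members, write a sublist in $k$ bits for each of its cells one level down. This recursion must stop by level $a_j$. The label of a point is the member, if there is one, of the list at which its descent stops. Labels are thus constant on atoms. A labelling is {\em short} if it has a code of at most $b_j$ bits.

\begin{theorem}\label{thm:structure}
There are a clustering and an edge set $F^*$ inside its root with the following properties. Here the {\em portals} $P(U)$ of a cluster $U$ are the ends in $U$ of the edges of $F^*$ that leave $U$, and $j$ denotes the level of $U$.
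\begin{enumerate}
\item Portals: $P(U)\subseteq H_{a_j}$ and $|P(U)|\le p_j$. The edges of $F^*$ between different children of $U$ form a forest.
\item Connectivity: If a terminal $x\in U\setminus R$ is active, or if $U$ is a leaf, then $F^*$ connects $x$ to $\bar x$.
\item Weight: Let $\Phi$ be the sum of $w(F^*)$, of $\pi(A)$ over all purchases, and of $8\rho_j|P(U)|$ over all leaves. Then
\[
\Phi-w(F)\lesssim\veps w(F)+\mathcal E,\qquad\text{where }\ \mathcal E=\veps^2\sum_{i=0}^J\frac{2^iN_i(X)}{(i+1)^6}.
\]
\item Labels: Each cluster has a short labelling that assigns to every active terminal a portal in the same component of $F^*$.
\end{enumerate}
\end{theorem}

The remainder of this section proves the theorem.

\subsection{Modifying the optimal forest}\label{sec:construction}

We maintain a graph $G$, initially $F$, and process the non-leaf clusters from the top down. The final graph is $F^*$. Edges not inherited from $F$ are {\em new}; a new edge may be parallel to an old one. In this section a {\em tree} is always a component $T$ of the original $F$. Let $D_T$ be the diameter of its vertex set, and define
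\[
s_j(T)=\veps2^j(D_T/2^j)^{\alpha},\qquad\alpha=\frac1{4d}.
\]
A cluster $U$ of level $j$ is processed in four steps.

\paragraph{Step 1: Split.}
Apply exchanges among the new edges inside $U$ until these edges are reduced. Let $G_U$ be the subgraph of $G$ induced on $U$ at this moment. Split $U$ using the radius given by Lemma \ref{lem:radius} below.

\paragraph{Step 2: Delete.}
Delete every component of $G$ that lies inside $U$, has diameter at most $\rho_j$, meets two children, and has all its terminals in $R\cup R^+$. The remaining edges between different children of $U$ are the {\em crossing edges}. Let $Y$ be the set of their ends.

\paragraph{Step 3: Patch.}
If $N_{a_j}(Y)\le q_j$, set $\tau=a_j$. Otherwise call $U$ {\em heavy}, and define $\tau$ by $2^\tau=\theta_j2^j$. Consider each child $U'$ and $\tau$-cell $C$ for which $Y'=Y\cap U'\cap C$ is nonempty. Choose the center $p$ of an atom meeting $Y'$, so that $p\in U'\cap C$. Add a minimum spanning tree of $Y'\cup\{p\}$, and put $p(u)=p$ for $u\in Y'$. Then replace each crossing edge $uv$ by $p(u)p(v)$, and keep only a spanning forest of these replacements. The edges kept are the {\em links} of $U$. Each chosen point $p$ is an end of a link.

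\paragraph{Step 4: Join.}
A tree is {\em cut at} $U$ if it lies inside $U$, meets two children and was not deleted. Such a tree receives the {\em allowance}
\[
\sigma(T)=\begin{cases}\max\{2^\tau,s_j(T)\}&\text{if }D_T>\rho_j,\\2^\tau&\text{otherwise.}\end{cases}
\]
Consider the trees cut at $U$ or at its ancestors. As long as two of them, $T$ and $T'$, are not connected in $G$ and have vertices $u\in T$, $v\in T'$ in a common child of $U$ with $|uv|\le4\min\{\sigma(T),\sigma(T')\}$, add the edge $uv$.

\paragraph{Connectivity.}
Apart from deletions, every operation preserves all connections. When $U$ is split, every new edge inside it is connected to a link of a proper ancestor, and so is every tree meeting $U$ that has lost a crossing edge. Such a link has an end outside $U$. Hence a component deleted at $U$ is an intact tree of $F$. It follows that a tree lying inside $U$ still has all its edges when $U$ is split. It also follows that a tree which is cut is never deleted, and stays connected.

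This proves Theorem \ref{thm:structure}(ii). If $x\in U\setminus R$, then the tree of $x$ was not deleted at a proper ancestor of $U$. Deletion at $U$ or below would require that $\bar x\in U$ and that $U$ is not a leaf.

\paragraph{Choosing the radius.}
The edges leaving $U$ are links of proper ancestors, so $P(U)$ is final by the time $U$ is processed. Let $V^+$ be the set of vertices in components of $G_U$ of diameter greater than $\rho_j$, and define
\[
g(U)=\rho_jN_{a_j}(V^+)+w(\{\text{edges of $G_U$ longer than }\rho_j\}).
\]
Let $\partial_i$ be the set of points of $U$ of depth at most $2^{i+2}$.

\begin{lemma}\label{lem:radius}
If $|P(U)|\le p_j$, then some radius satisfies all of the following.
\begin{enumerate}
\item Purchases: $\sum_{A\subseteq R^+}\pi(A)\lesssim2^{-\omega_j}\sum_{A\subseteq U\ \mathrm{quiet}}\pi(A)$.
\item Fine scales: $\Psi_j(Y)\lesssim2^{-\omega_j}\big(\Psi_j(V(G_U))+w(G_U)\big)$.
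\item Crossings: $N_{a_j}(Y)\lesssim g(U)/2^j+1$.
\item Thin boundary: $N_i(\partial_i)\lesssim2^{(j-i)(d-1/2)}$ for all $a_j\le i\le j+5$.
\item Allowances: The sum of $s_j(T)$ over the trees cut at $U$ with $D_T>\rho_j$ is $\lesssim\veps\sum_{T\subseteq U}D_T(D_T/2^j)^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the radius uniformly. We bound one expectation for each item, and the lemma then follows from Markov's inequality. Item (i) is immediate from the probability of being a seam atom.

For (ii), the ends of a crossing edge of length at most $\rho_j$ lie in seam atoms. A longer edge $uv$ crosses with probability $\lesssim|uv|/2^j$, by (\ref{eq:depth}) and (\ref{eq:prob}), and it adds at most $4\rho_j$ to $\Psi_j(Y)$.

For (iii), the edges longer than $\rho_j$ contribute $\lesssim g(U)/2^j$ in expectation. We claim that an end $u$ of any other crossing edge is within distance $6\rho_j$ of $V^+\cup P(U)$. This is clear if the component of $u$ in $G_U$ has diameter greater than $\rho_j$ or contains a portal. Otherwise it is a component of $G$ that survived Step 2, so it has a terminal $x\notin R\cup R^+$. The atom of $x$ is a seam atom and hence is not quiet. So it contains a terminal $x'\notin R$ with $\lambda(x')>\rho_j$, and $|ux'|\le5\rho_j$. Since $x'$ is still connected to its mate, it lies in $V^+$ or within distance $\rho_j$ of a portal. This proves the claim.

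The atom of $u$ is therefore one of $\lesssim g(U)/\rho_j+p_j$ atoms that do not depend on the radius, and it is a seam atom. The expected number of such atoms is $\lesssim g(U)/2^j+p_j2^{-\omega_j}\lesssim g(U)/2^j+1$.

For (iv), $U$ meets $\lesssim2^{(j-i)d}$ cells of level $i$, and each of them meets $\partial_i$ with probability $\lesssim2^{i-j}$. So the single sum $\sum_iN_i(\partial_i)2^{-(j-i)(d-1/2)}$ has expectation $\lesssim1$.

For (v), a tree with $D_T>\rho_j$ meets two children with probability $\lesssim D_T/2^j$.
\end{proof}

\paragraph{Portals.}
Let $h\ge a_j$. By (\ref{eq:depth}), a crossing edge shorter than $2^{h+1}$ has both ends in $\partial_h$. The edges of $G_U$ form two reduced sets, the old and the new, and have length at most $2^{j+5}$. So Lemmas \ref{lem:basic}(iii) and \ref{lem:radius}(iv) give, for $a_j\le i\le j$,
\[
N_i(Y)\lesssim\sum_{h=i}^{j+5}N_h(\partial_h)\lesssim2^{(j-i)(d-1/2)}.
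\]
By the choice of $c_1$ we have $N_\tau(Y)\le q_j$, whether or not $U$ is heavy. Thus the links of $U$ have $\lesssim q_j$ ends, all in $H_{a_j}$.

Now consider any cluster of level $j$. Its ancestors at near levels have $\lesssim q_j\omega_j$ link ends in total. The link ends of its other proper ancestors lie in $H_j$, and the cluster contains $\lesssim1$ points of $H_j$. So by the choice of $c_2$ it has at most $p_j$ portals. By induction from the root, this justifies every use of Lemma \ref{lem:radius}, and it proves Theorem \ref{thm:structure}(i).

\subsection{Bounding the weight}\label{sec:weight}

Let $\Delta$ be the total weight of the spanning trees of Step 3 and the edges of Step 4, plus $8\cdot2^\tau$ for each link. A link is at most $8\cdot2^\tau$ longer than the edge that it replaces, so $w(F^*)\le w(F)+\Delta$.

Let $\bar F$ consist of all edges other than links that were ever present in $G$. Exchanges insert weight at most $\Delta$ in total, so $w(\bar F)\le\bar w:=w(F)+2\Delta$. Each $G_U$ is a subgraph of $\bar F$, and each component of $\bar F$ contains a terminal.

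An edge may lie in heavy clusters at many levels. The next lemma shows that their total cost is nevertheless small, because a heavy cluster has much more length than can be seen at a coarser resolution.

\begin{lemma}\label{lem:heavy}
The sum of $2^\tau N_{a_j}(Y)$ over all heavy clusters is $\lesssim\veps\bar w$.
\end{lemma}

\begin{proof}
A heavy cluster has $N_{a_j}(Y)>q_j\ge\veps^{-1/2}$. Since $\veps$ is small, Lemma \ref{lem:radius}(iii) gives $2^jN_{a_j}(Y)\lesssim g(U)$. Therefore
\begin{equation}\label{eq:heavy}
2^\tau N_{a_j}(Y)\lesssim\theta_jg(U)\qquad\text{and}\qquad\diam(U)\lesssim\sqrt\veps\,g(U).
\end{equation}

Call a set of levels {\em spread} if any two of its members $j'<j$ satisfy $j'+5\le a_j$. Let $\mathcal U$ be the family of heavy clusters whose levels lie in one spread set. We claim that $\sum_{U\in\mathcal U}g(U)\lesssim\bar w$.

Take $U\in\mathcal U$ of level $j$, and let $\mathcal M(U)$ be the set of its maximal proper descendants in $\mathcal U$. They have diameter at most $\rho_j$. Let $E(U)$ be the set of edges of $\bar F$ that lie inside $U$ but inside no member of $\mathcal M(U)$. Call the members of $\mathcal M(U)$ and of $E(U)$ pieces. Every edge of $G_U$ lies within a piece, and those longer than $\rho_j$ belong to $E(U)$.

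In each atom meeting $V^+$, pick a vertex $v\in V^+$, and follow a path of $G_U$ from $v$ until it first reaches distance at least $\rho_j/2$. By Lemma \ref{lem:basic}(iv), the pieces meeting $B(v,\rho_j/2)$ have total diameter at least $\rho_j/2$. A piece has two points or has diameter at most $\rho_j$, so it meets $\lesssim1$ of these balls. Hence, using (\ref{eq:heavy}),
\[
g(U)\lesssim w(E(U))+\sum_{U'\in\mathcal M(U)}\diam(U')\lesssim w(E(U))+\sqrt\veps\sum_{U'\in\mathcal M(U)}g(U').
\]
The sets $E(U)$ are disjoint, and so are the sets $\mathcal M(U)$. Summing over $\mathcal U$ and absorbing the last term proves the claim.

Finally, consider the levels $j\in[2^k,2^{k+1})$, and let $\omega=\omega_{2^k}\ge k+1$. They have $\omega_j\le2\omega$ and $\theta_j\le\veps/\omega^3$, and their residue classes modulo $2\omega+5$ are spread. By (\ref{eq:heavy}) and the claim, these levels contribute $\lesssim\veps\bar w/\omega^2\le\veps\bar w/(k+1)^2$. Now sum over $k\ge0$.
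\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(iii)]
Define the budget of a non-leaf cluster to be $\Psi_j(Y)$, plus $2^\tau N_{a_j}(Y)$ if it is heavy. By Lemma \ref{lem:basic}(i), the spanning trees of Step 3 weigh $\lesssim\sum_{i\le\tau}2^iN_i(Y)$, which is $\lesssim$ the budget. The budget likewise covers a charge of $O(2^\tau)$ to each link end. This pays for the lengthening of the links. It also pays for the leaf terms of $\Phi$: a portal of a leaf of level $i$ is a link end of an ancestor, whose $\tau$ satisfies $2^\tau\ge\rho_i$, and it lies in only one leaf.

For Step 4, give a {\em sponsor} to each tree $T$ cut at $U$. If $\sigma(T)>2^\tau$, the sponsor is $T$ itself. Otherwise it is a pair $(U,p)$, where $p$ is a link end of $U$ to which $T$ was connected in Step 3. The value of the sponsor is $\sigma(T)$. Trees with a common sponsor are connected before they take part in Step 4. Since each edge of Step 4 joins two different components, these edges form a forest on the sponsors. Root this forest and charge each edge to its lower end. The edges of Step 4 then weigh at most four times the total value of the sponsors.

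The sponsors $(U,p)$ are covered by the budgets. By Lemma \ref{lem:radius}(v), the others have total value
\[
\lesssim\veps\sum_TD_T\sum_{j:\,2^{j+5}\ge D_T}(D_T/2^j)^\alpha\lesssim\veps w(F).
\]

It remains to sum the budgets and the purchases. The clusters of level $j$ are disjoint unions of $a_j$-cells. So by Lemmas \ref{lem:radius}(i), \ref{lem:radius}(ii) and \ref{lem:basic}(ii), their purchases and their terms $\Psi_j(Y)$ sum to
\[
\lesssim2^{-\omega_j}\big(\Psi_j(V(\bar F))+\bar w\big)\lesssim2^{-\omega_j}\sum_{i=0}^j\big(2^iN_i(X)+\bar w\big).
\]
Since $2^{-\omega_j}\le(\veps/(j+1))^{20}$, the sum over $j\le J$ is $\lesssim\mathcal E+\veps\bar w$. Together with Lemma \ref{lem:heavy}, this shows that $\Delta$, the purchases and the leaf terms total $\lesssim\veps(w(F)+2\Delta)+\mathcal E$. As $\veps$ is small, the multiple of $\Delta$ on the right can be absorbed.
\end{proof}

\subsection{Short labellings}\label{sec:labels}

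Fix a cluster $U$ of level $j$. For a cell $C$, let $\Lambda(C)$ be the set of components of $F^*$ that contain an active terminal of $U$ lying in $C$.

\begin{lemma}\label{lem:labels}
A cell of level at most $a_j$ has $|\Lambda(C)|\le1$. Summing over all cells of level at most $j$,
\[
\sum_C\max\{|\Lambda(C)|-1,0\}\lesssim\veps^{-d}+q_j\omega_j^4 .
\]
\end{lemma}

\begin{proof}
Write $U_t$ for the ancestor of $U$ at level $t$. The tree $T$ of an active terminal was cut at some $U_t$ with $t>j$, and so $\sigma(T)\ge\rho_t\ge\rho_j$. Take two active terminals in an $e$-cell $C$ whose trees both have allowance at least $2^e$. They are within distance $4\cdot2^e$, and they lie in a common child of the lower of the two clusters at which their trees were cut. So Step 4 connected them. This proves the first statement.

Now let $a_j<e\le j$. An {\em incidence} is a pair $(C,Q)$, where $C$ is an $e$-cell and $Q$ is a component of $F^*$, such that $C\cap Q$ contains an active terminal $x$ whose tree has $\sigma(T)<2^e$. We have just seen that $|\Lambda(C)|-1$ is at most the number of incidences at $C$, so it suffices to count incidences. Fix $x$ and $T$ for each one, and let $T$ be cut at $U_t$. Then $a_t<e\le j$, so $t$ is near $j$.

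{\em Small trees.} Suppose that $D_T\le2^e$. The tree $T$ had a crossing edge at $U_t$, and the parameter $\tau$ of $U_t$ satisfies $2^\tau\le\sigma(T)<2^e$. So $Q$ contains a link end of $U_t$ within distance $5\cdot2^e$ of $x$. The ancestors at near levels have $\lesssim q_j\omega_j$ link ends, and each accounts for $\lesssim1$ incidences at each of the $\omega_j$ levels $e$. This gives $\lesssim q_j\omega_j^2$ incidences.

{\em Large trees.} Suppose that $D_T>2^e$, and define $m$ by $2^m\le D_T<2^{m+1}$. Then $a_t<e\le m\le t+5$. We count the incidences with given $t$ and $m$. Let $\mathcal T$ be the set of trees cut at $U_t$ whose diameter lies in $[2^m,2^{m+1})$, and let $W$ be the set of their vertices within distance $2^j$ of $U$. Define the integer $f$ by
\[
2^f\le\veps2^{t-\alpha(t-m)}<2^{f+1}.
\]
All trees of $\mathcal T$ have allowance at least $2^f$, so $f<e$. By Step 4, the vertices of $W$ in one $f$-cell belong to $\lesssim1$ components of $F^*$, namely at most one for each child of $U_t$.

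We use two kinds of pieces, each owned by one component of $F^*$. For every $f$-cell $C'$ and component $Q$ meeting $W\cap C'$, the set of points within distance $2^f$ of $C'$ is a piece owned by $Q$. There are $\lesssim N_f(W)$ such pieces, of diameter at most $6\cdot2^f$. Next, every edge of a tree of $\mathcal T$ that has length at least $2^f$ and an end in $W$ is a piece, owned by the component containing its ends. Since $F$ is reduced, there are $\lesssim N_h(W)$ such edges with length in $[2^h,2^{h+1})$, where $f\le h\le m$.

Given an incidence $(C,Q)$, follow $T$ from $x$ until the path first reaches distance at least $2^{e-1}$. Each edge of this path lies within a piece that is owned by $Q$ and meets $B(x,2^{e-1})$. By Lemma \ref{lem:basic}(iv), the sum of $\min\{1,\diam/2^e\}$ over these pieces is at least $1/2$. A piece is used by $\lesssim1$ incidences of level $e$. So the number of incidences of level $e$ is
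\begin{equation}\label{eq:incidences}
\lesssim\sum_{h=f}^m\min\{1,2^{h-e}\}\,N_h(W).
\end{equation}

We bound $N_h(W)$ in two ways. By (\ref{eq:depth}), $W$ is contained in the set $\partial_m$ of $U_t$. So for $h\le m$, Lemma \ref{lem:radius}(iv) gives $N_h(W)\lesssim2^{(m-h)d}\,2^{(t-m)(d-1/2)}$. Also, $W$ lies in a ball of radius $17\cdot2^j$, so $N_h(W)\lesssim2^{(j-h)d}$ for $h\le j$, and $N_h(W)\lesssim1$ for $h>j$. With $k=\max\{t-m,t-j\}$ we obtain
\[
N_h(W)\lesssim2^{(t-h)d-k/2}\qquad\text{for }h\le\min\{m,j\}.
\]
Now sum (\ref{eq:incidences}) over $e$. The terms with $h>j$ contribute $\lesssim\omega_j^2$. The others contribute
\[
\lesssim\sum_{h\ge f}(h-f+1)2^{(t-h)d-k/2}\lesssim2^{(t-f)d-k/2}\lesssim\veps^{-d}\,2^{(t-m)/4-k/2}\le\veps^{-d}2^{-k/4}.
\]
There are $O(\omega_j^2)$ choices of $(t,m)$ in all, and $O(k)$ choices for each value $k\ge1$. So the large trees give $\lesssim\omega_j^4+\veps^{-d}$ incidences.
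\end{proof}

A component that contains an active terminal also contains its mate, and hence a portal of $U$. Represent each such component by one of its portals, and use the sets $\Lambda(C)$ as lists. A cell has $\lesssim1$ cells one level down, so the length of this code is
\[
\lesssim p_j+\sum_{C:\,|\Lambda(C)|\ge2}|\Lambda(C)|\lesssim\veps^{-d}+q_j\omega_j^4 .
\]
By the choice of $c_3$ it is at most $b_j$. This proves item (iv), and completes the proof of Theorem \ref{thm:structure}.

\section{Dynamic programming}\label{sec:dynamic}

We now search over all clusterings of a group at once. A cluster may have $\Theta(\log n)$ ancestors, but those far above it affect it only through a few bits.

\begin{lemma}\label{lem:count}
Over all clusterings, at most $2^{\Gamma^{O(1)}\omega_j^2}$ pairs $(U,R)$ occur as clusters with a given level $j$ and center $z$.
\end{lemma}

\begin{proof}
Let $(\hat U,\hat R)$ be the highest ancestor at a level near $j$, or the cluster itself if there is none. It is the root, or the child of a cluster of level $t$ with $a_t\ge j$. In both cases $\hat U$ and $\hat R$ are unions of $j$-cells, so their intersections with $B(z,16\cdot2^j)$ are described by $\lesssim1$ bits. These bits, along with the centers and radii of the ancestors at near levels, determine $(U,R)$. There are at most $4\omega_j$ such ancestors, and each has $\lesssim1$ possible centers and $2^{O(\omega_j)}$ possible radii.
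\end{proof}

\paragraph{Configurations.}
A {\em configuration} of a cluster of level $j$ consists of
\begin{enumerate}
\item a set $P\subseteq U\cap H_{a_j}$ of at most $p_j$ points;
\item a partition $\Pi$ of $P$, giving the connections that the cluster provides;
\item a partition $\Sigma$ of $P$, giving the connections that it may assume;
\item a short labelling $\ell$ of the active terminals by points of $P$.
\end{enumerate}
Since $|U\cap H_{a_j}|\lesssim2^{d\omega_j}$, there are $2^{\Gamma^{O(1)}b_j}$ configurations.

For an edge set $E$, let $E+\Sigma$ denote $E$ together with a clique on each block of $\Sigma$. We say that $E$ {\em realizes} the configuration if the following hold. Each block of $\Pi$ is connected by $E$. Each pair with both ends in $U\setminus R$ is connected by $E+\Sigma$. Each active terminal is connected by $E+\Sigma$ to its label or to its mate. In particular, a set realizing the empty configuration of the root is a solution.

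\paragraph{Execution.}
We generate clusters recursively from the root, and compute the values of all configurations once for each distinct tuple $(j,z,U,R)$. At a leaf of level 0 we try all forests on $U$, which has $\lesssim1$ points. At any other leaf we try all forests on at most $2|P|$ points of $U\cap H_{a_j}$. The value is the least weight of such a forest that realizes the configuration, or $\infty$ if there is none.

At a non-leaf cluster we try every radius, every choice of configurations $(P',\Pi',\Sigma',\ell')$ for the resulting children with $P\subseteq\bigcup P'$, and every forest $E'$ on $\bigcup P'$. Let $\approx$ be the equivalence relation generated by $E'$ and the partitions $\Pi'$, and let $\sim$ be generated by $\approx$ and $\Sigma$. We accept the choice if it passes three tests.
\begin{enumerate}
\item Consistency: Each block of $\Pi$ lies in a class of $\approx$, and each block of each $\Sigma'$ lies in a class of $\sim$.
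\item Separated pairs: If the ends of a pair lie in different children and outside $R\cup R^+$, then their labels in those children are equivalent under $\sim$.
\item Active terminals: Each active terminal $x\notin R^+$ of $U$ has $\ell'(x)\sim\ell(x)$, where $\ell'$ belongs to the child containing $x$.
\end{enumerate}
The value is the minimum, over accepted choices, of $w(E')+\sum_{A\subseteq R^+}\pi(A)$ plus the values of the children.

\begin{lemma}\label{lem:dp}
Tracing back the choices for the empty configuration of the root yields a solution of weight at most $\Phi$.
\end{lemma}

\begin{proof}
We first show by induction that each finite value yields a realizing set of at most that weight. Let $E$ be the union of $E'$, the purchases, and the sets obtained for the children. Points equivalent under $\approx$ are connected by $E$, and points equivalent under $\sim$ are connected by $E+\Sigma$. By test (i), $E$ connects the blocks of $\Pi$, and every connection that a child assumes is present in $E+\Sigma$. A pair with an end in $R^+$ is connected by a purchase. Any other pair inside $U\setminus R$ is handled by a child or by test (ii). The remaining active terminals are handled by test (iii).

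For the bound on the value, take the clustering and the set $F^*$ of Theorem \ref{thm:structure}. Give each cluster its portals and its labelling from that theorem. Let $\Pi$ record connectivity in the induced graph $F^*[U]$, and let $\Sigma$ record connectivity in $F^*$. Let $E'$ be the forest of edges between its children. A path of $F^*$ between portals of children decomposes into edges of $E'$, paths inside children, and excursions outside $U$ between points of $P$. So $\approx$ is connectivity in $F^*[U]$, and $\sim$ is connectivity in $F^*$. All three tests now pass, by Theorem \ref{thm:structure}(ii) and (iv).

At a leaf of level 0, a spanning forest of $F^*[U]$ realizes the configuration for the same reasons. Any other leaf has no terminals. There we take a minimal subforest of $F^*[U]$ that connects the blocks of $\Pi$, and shortcut its non-portal vertices of degree two. At most $2|P|$ vertices remain. Moving them to the centers of their atoms fixes the portals and adds weight at most $8\rho_j|P|$. Summing over the clustering, the value at the root is at most $\Phi$.
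\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:decay} and run the program on each group. By Theorem \ref{thm:decay}(iii), the terms $\mathcal E$ of all groups sum to $\lesssim\veps M\sum_i(i+1)^{-2}\lesssim\veps\OPT$. So by Lemma \ref{lem:dp}, Theorem \ref{thm:structure}(iii) and Theorem \ref{thm:decay}(i), the total error is $\lesssim\veps\OPT$.

For the runtime, we precompute the following for each group $K$, each $j\le J_K$ and each $a_j$-cell meeting $K$: the largest $\lambda(x)$ in the cell, the weight of the union of the paths from its terminals to its center, and the list of $a_j$-cells joined to it by a pair of length at most $2^{j+6}$. By bucketing, this takes time $O(|K|)$ per level. Labels are constant on atoms, and a longer pair cannot have both ends in a cluster of level $j$ or $j+1$. So all tests and all prices $\pi(A)$ can be evaluated from this data, without inspecting individual terminals.

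A cluster is stored as two bit vectors over the $a_j$-cells near its center, which are found through the hierarchy. At level $j$ there are $\lesssim N_j(K)$ possible centers of non-leaf clusters. By Lemma \ref{lem:count}, each center takes time $2^{\Gamma^{O(1)}b_j}$, including the work for children that are leaves. By Theorem \ref{thm:decay}(iii), the total over all groups is
\begin{equation}\label{eq:time}
\lesssim\frac n{\veps^2}\sum_{j\ge0}(j+1)^4\,2^{-j+\Gamma^{O(1)}b_j}.
\end{equation}
We have $q_j\omega_j^4\lesssim\veps^{-(d-1/2)}\omega_j^{7d}$. The inequality $\log y\le O(d^2)\,y^{1/(28d^2)}$ gives $\omega_j^{7d}\le\Gamma^{O(d)}\veps^{-1/4}(j+1)^{1/(4d)}$. By Young's inequality with exponents $4d$ and $4d/(4d-1)$,
\[
\Gamma^{O(1)}q_j\omega_j^4\le\Gamma^{O(d)}\veps^{-(d-1/4)}(j+1)^{1/(4d)}\le\frac{j+1}4+\Gamma^{O(d)}\veps^{-d}.
\]
Hence (\ref{eq:time}) is at most $2^{\Gamma^{O(d)}\veps^{-d}}n$. When tracing back, we mark the purchased hierarchy edges so that each is output only once per group. All remaining work takes time $\lesssim n\log(n/\veps)$, which is within the stated bound.
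\end{proof}

For Steiner tree there is a single group and $F$ is a single tree, so the term $\veps^{-d}$ can be omitted from $b_j$. For fixed $d$ and $\kappa$, (\ref{eq:time}) then becomes $2^{\veps^{-(d-1/2)}\polylog(1/\veps)}n$. We have not optimized this bound, but with Theorem \ref{thm:lower} it already separates the two problems.

\section{A lower bound}\label{sec:lower}

In this section hidden constants may depend on $d$. We use the quasi-linear PCP theorem of Dinur \cite{D}, with the degree reduction of \cite{PY}, in the following form. There are constants $B\ge3$ and $\gamma>0$, and a polynomial-time map that takes a 3-CNF formula with $N_0$ clauses to one with $N=N_0\polylog N_0$ clauses in which each variable occurs at most $B$ times. Satisfiable formulas map to satisfiable ones. Unsatisfiable formulas map to formulas in which every assignment violates at least $\gamma N$ clauses. Theorem \ref{thm:lower} then follows from the next lemma, by taking $\veps=\Theta(N^{-1/d})$.

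\begin{lemma}\label{lem:reduction}
From such a formula with $N$ clauses we can compute in polynomial time a Steiner forest instance of size $O(N)$ in a $(d,O(1))$-space, and a number $W$, with the following properties. If the formula is satisfiable, then $\OPT\le W$. If every assignment violates at least $\gamma N$ clauses, then $\OPT\ge(1+\Omega(N^{-1/d}))W$.
\end{lemma}

As in the hardness proofs for treewidth three \cite{G,BHM}, a pair that chooses between two components carries one bit from one of its ends to the other. Two parallel paths of length $m$ can thus carry $\Theta(m)$ bits, at constant weight per bit. We arrange $\Theta(m^{d-1})$ such paths into a routing network.

\subsection{A routing network}

The underlying space is a discrete version of the spaces of Laakso \cite{La}. Let $m=2^s$ and $k=\lceil d\rceil$. For $0\le v<s$ let $\beta_v=\lfloor(d-1)(v+1)\rfloor-\lfloor(d-1)v\rfloor\le k$. Let $\mathbb A$ be the vector space over $\mathbb F_2$ with basis $\{\mathbf e_{v,g}:0\le v<s,\ 1\le g\le\beta_v\}$, and put $\mathbf e_{v,g}=0$ for the other values $0\le g\le k$. Let $\mathbb A_g$ be spanned by the $\mathbf e_{v,g}$ with a fixed $g$, so that $\mathbb A=\mathbb A_1\oplus\dots\oplus\mathbb A_k$.

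The {\em sites} are the elements of $\{0,\dots,m-1\}\times\mathbb A$. There are $\Theta(m^d)$ of them. Let $\val(y)$ be the exponent of 2 in $y$, and let $\phi_g(x)=\sum_{y=1}^x\mathbf e_{\val(y),g}$. For $0\le g\le k$ and $\xi\in\mathbb A$, the sequence of sites $(x,\xi+\phi_g(x))$, $0\le x<m$, is a {\em $g$-strand}. For each $g$, the $g$-strands partition the sites. Two sites are adjacent if they are consecutive on some strand.

\begin{lemma}\label{lem:network}
The network has the following properties.
\begin{enumerate}
\item Dimension: Its shortest-path metric is a $(d,O(1))$-space.
\item Routing: Every permutation of the sites can be written, in polynomial time, as a product of $O(1)$ permutations, each of which maps every $g$-strand to itself for some one value of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i\le s$, an $i$-block is obtained by fixing $\lfloor x/2^i\rfloor$ and the coordinates $(v,g)$ with $v\ge i$. For every $v<i$ it contains a step from $y-1$ to $y$ with $\val(y)=v$. Taking this step on a $g$-strand and returning on a $0$-strand flips the coordinate $(v,g)$. So an $i$-block has diameter $O(2^i)$. It is a union of at most $2\cdot2^{(i-h)d}$ blocks of level $h\le i$. Paths of length $2^i$ from a given site can use at most two steps $y$ with $\val(y)\ge i$, so a ball of radius $2^i$ meets $O(1)$ blocks of level $i$. This proves (i).

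For (ii) we use the classical three-stage routing argument \cite{Be}. Suppose that a set is partitioned into rows and also into columns, and that each row meets each column in exactly $\mu\ge1$ points. Then any permutation is a product of three that preserve rows, columns and rows, respectively. To see this, join the source row of each point to its target row. The resulting bipartite multigraph is regular, so it splits into perfect matchings. Route $\mu$ of the matchings through each column.

Applied repeatedly to the product $\{0,\dots,m-1\}\times\mathbb A_1\times\dots\times\mathbb A_k$, this writes any permutation as a product of $2k+1$ permutations, each of which changes only one factor. One that changes the first factor preserves the $0$-strands. One that changes $\mathbb A_g$ preserves each set $\{0,\dots,m-1\}\times(\xi+\mathbb A_g)$. In such a set, take the $0$-strands as rows and the $g$-strands as columns. The map $\phi_g$ is a coordinate projection of the reflected Gray code, so it takes every value in $\mathbb A_g$ equally often. The three-stage argument therefore applies once more.
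\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
Take the least $m$ that gives at least $4N$ sites, so that $m=\Theta(N^{1/d})$. Place the variables and clauses at distinct sites. Split the occurrences into $B$ matchings between variables and clauses, extend each matching to a permutation, and apply Lemma \ref{lem:network}(ii). Call each of the $O(1)$ factors a {\em round}. Every occurrence now travels from its variable to its clause in $O(1)$ hops along strands, possibly of length zero. In each round, at most one hop starts and at most one hop ends at any site.

We build a graph with unit edge lengths, in which every vertex belongs to a site. A {\em rail} is a path of $m$ new vertices that follows a strand. Consecutive vertices of a rail form a pair of $L$. Every strand has a base rail. In addition, every round has two twin rails for each of the $g$-strands that it preserves. The rail vertices at one site form a clique.

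A {\em switch} has a site and a rail through that site. It consists of two Steiner vertices, its literals, both adjacent to the vertex of that rail at that site. Each variable has a switch at its own site, and each occurrence has a switch at the site of its clause. These switches lie on the base rails of the $0$-strands. Each hop has a switch at its start, on the first twin, and a switch at its end, on the second twin. An occurrence thus gives a chain of switches from its variable to its clause. Two consecutive switches lie on different rails, and each of these rails passes through the sites of both. We add two kinds of gadgets.
\begin{itemize}
\item
A {\em check} is a new vertex adjacent to a set of literals with a common site and rail. It is paired with the vertex of that rail at that site. Each switch has a check on its two literals. Each clause has a check on the literals of its occurrence switches that satisfy it.
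\item
A {\em coupler} for literals $l,l'$ of two consecutive switches is a pair of new vertices $u,u'$. Vertex $u$ is at the site of $l$, and is adjacent to $l$ and to the rail of $l'$. Vertex $u'$ is at the site of $l'$, and is adjacent to $l'$ and to the rail of $l$. Consecutive switches get two couplers, one for each choice of literals of opposite signs.
\end{itemize}
Each site has $O(1)$ vertices. Edges join equal or adjacent sites, and vertices at equal or adjacent sites are at distance $O(1)$. So by Lemma \ref{lem:network}(i) the shortest-path metric is a $(d,O(1))$-space. Let $n_0$ be the number of vertices other than literals, $n_1$ the number of switches and $n_2$ the number of rails. Set $W=n_0+n_1-n_2=O(N)$.

Given a satisfying assignment, copy the value of each variable along its chains. Take all rails, attach each true literal to its rail, and attach each check to a true literal. Each coupler has a true literal, say $l$; attach $u$ to $l$, and $u'$ to the rail of $l$. This forest is a solution with $n_0+n_1$ vertices and $n_2$ components, so it weighs $W$.

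Conversely, an optimal solution can be taken to be a forest in the graph, with a terminal in each component. It contains all $n_0$ non-literals, and because of the checks it uses a literal of every switch. Let $\eta_1$ be the number of switches whose two literals are both used. Every component contains a rail. Otherwise it would contain no check, so it would lie in the star formed by one literal and the adjacent coupler vertices, and such a star contains no pair. Hence there are $n_2-\eta_2$ components for some $\eta_2\ge0$, and the forest weighs $W+\eta_1+\eta_2$.

At most $2\eta_2$ rails share their component with another rail. Call a switch bad if it lies on one of these rails or has both literals used. There are $\eta_1+O(m\eta_2)$ bad switches. Give each switch the value of a used literal. If neither literal of a coupler is used, then $u$ and $u'$ are attached to the two rails, which therefore share a component. So consecutive switches that are not bad have equal values. A clause whose chains contain no bad switch is then satisfied by the values of the variables, because of its check.

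A switch lies on at most $B$ chains, so this assignment violates $O(m(\eta_1+\eta_2))$ clauses. If every assignment violates at least $\gamma N$ clauses, we conclude that $\eta_1+\eta_2=\Omega(N/m)=\Omega(N^{-1/d}W)$.
\end{proof}

\end{document}
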